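\documentclass[aps,twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\curl}{\mathop{\rm curl}}

\begin{document}

\title{A Ghost-Free and Nonlinearly Stable Cyclic Multiverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that a cyclic universe splits into a multiverse,
which contains observable universes if each cycle has a long period of
dark energy. That design rests on a ghost field and on estimates of
linear modes. We give a design without a ghost and prove its nonlinear
stability. Every periodic Hubble parameter with a net expansion
$\lambda>1$ per cycle is realized in an explicit theory of kinetic
gravity braiding, with no ghost, gradient instability or
superluminality. In this class of theories net expansion is also
necessary. The cycle is stable, without symmetry assumptions, through
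infinitely many smooth bounces. Any metric on a closed orientable
three-manifold, sufficiently enlarged, generates an eternally cycling
solution in which the number of causally independent universes grows
as $\lambda^{3j}$ with the number $j$ of cycles. The theory can be
chosen so that the linear curvature spectrum is exactly scale invariant
in all cycles. No period of dark energy is needed.
\end{abstract}

\maketitle

In a cyclic cosmology the universe passes repeatedly through
contraction, bounce, expansion and turnaround \cite{Tolman,ST,IS19}.
Its perturbations need not repeat. A matterlike contraction amplifies
the curvature perturbation and reddens its spectrum
\cite{Piao09,B09,ZLP}, and distant regions may come to cycle
independently \cite{Erick}. Piao suggested that the outcome is a cyclic
multiverse, with more universes in each cycle than in the one before
\cite{Piao09}.

The obstacle is that each universe inherits modes from its parent,
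which can spoil its spectrum or stop its cycling. The remedy of
Ref.~\cite{Piao10} is a long period of dark energy before every
turnaround. Three problems are left open there. The bounce is produced
by a ghost. The inherited modes are only estimated. Finally, the
splitting occurs where linear theory fails, so it is not shown that the
fragments go on cycling. To our knowledge, no cyclic solution with
smooth bounces has since been proved stable under nonlinear
inhomogeneous perturbations.

In this paper we solve these problems in a single class of theories. We
construct a ghost-free Lagrangian for any growing cycle (result A),
prove that it has a nonlinearly stable multiverse (B), and make its
spectrum exactly scale invariant (C). We then determine when part of
the cycle can obey general relativity (D). We set $8\pi G=1$. A cycle
is a smooth function $H(t)$ of period $T$ which takes both signs, and
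\be
a=e^{\int_0^tH dt'},\quad a(t+T)=\lambda a(t),\quad
\bar H=\frac{\ln\lambda}{T}.
\ee
The ratio of $a$ to $e^{\bar Ht}$ is bounded above and away from zero.

We start with the theory. For a scalar $\phi$ with timelike gradient
put $v=(-\nabla\phi\cdot\nabla\phi)^{1/2}=e^\ell$,
$n_\mu=-\nabla_\mu\phi/v$ and $\theta=\nabla_\mu n^\mu$, and take
\be
S=\int d^4x\sqrt{-g}\left[\frac R2+P(\phi,v)+b(\phi)\,v\,\theta\right].
\label{S}
\ee
Up to a divergence the last term is $-b\ell\,\Box\phi+b'v^2(\ell-1)$.
Thus (\ref{S}) is a theory of kinetic gravity braiding \cite{KGB,KYY},
with second order equations and luminal gravitational waves.

A dot denotes $n^\mu\nabla_\mu$, so that $\dot\phi=v$. The slices of
constant $\phi$ have metric $h$, connection $D$, Ricci tensor
${\cal R}_{ij}$ and extrinsic curvature
$K_{ij}=\sigma_{ij}+\theta\delta_{ij}/3$, in an orthonormal frame. The
acceleration of $n$ is $w_i=-D_i\ell$. With $\kappa=bv$ and
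$\rho_0=vP_v-P$, variation of the metric gives the density, pressure
and energy flux
\be
\rho=\rho_0+\kappa\theta,\quad p=P-\dot\kappa,\quad
q_i=D_i\kappa=-\kappa w_i ,
\label{T}
\ee
and no anisotropic stress. Covariance implies
$\nabla^\mu T_{\mu\nu}={\cal S}n_\nu$, and the scalar equation is
${\cal S}=0$. The Raychaudhuri identity
$\dot\theta=D_iw_i+w_iw_i-K_{ij}K_{ij}-R_{nn}$ gives
\begin{align}
{\cal S}&=\dot\rho+\theta(\rho+p)+D_iq_i+2w_iq_i\nonumber\\
&=v^2P_{vv}\dot\ell+v\rho_{0,\phi}+vP_v\theta\nonumber\\
&\quad+\kappa(\theta^2-K_{ij}K_{ij}-R_{nn}).
\label{calS}
\end{align}
Using $R_{nn}=(\rho+3p)/2$ and $\dot\kappa=b'v^2+\kappa\dot\ell$, the
scalar equation becomes $\dot\ell=f(\phi,\ell,K)$, where
\begin{align}
-{\cal D}f&=\kappa(\theta^2-K_{ij}K_{ij})
+(vP_v-\tfrac12\kappa^2)\theta+v\rho_{0,\phi}\nonumber\\
&\quad-\tfrac12\kappa(vP_v+2P-3b'v^2),\label{f}\\
{\cal D}&=v^2P_{vv}+\tfrac32\kappa^2 .
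\end{align}
The squared sound speeds are the eigenvalues of
\be
c_{ij}=-\frac{\partial f}{\partial K_{ij}}
=\frac{(2\kappa\theta+vP_v-\frac12\kappa^2)\delta_{ij}-2\kappa K_{ij}}
{\cal D}.
\label{c}
\ee

(A) {\it Every cycle with $\lambda>1$ solves a theory (\ref{S}),
periodic in $\phi$, with no ghost, no gradient instability and any
prescribed periodic sound speed $0<c_s<1$. If $\lambda\le1$, no theory
of kinetic gravity braiding has a cyclic solution which is free of
these instabilities and linearly stable to the future.}

Choose a smooth periodic function $F>0$, and define
\be
\xi(t)=\int_{-\infty}^ta(1+F)\,dt',\qquad \Theta=\frac a\xi .
\label{xi}
\ee
The integral converges because $\lambda>1$, and
$\xi(t+T)=\lambda\xi(t)$. Hence $\Theta$ is positive and periodic, and
\be
H\Theta-\dot\Theta-\Theta^2=F\Theta^2 .
\label{ric}
\ee
With all functions of $t$ evaluated at $t=\phi$, set
\begin{align}
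b&=2(H-\Theta),\nonumber\\
P&=P_0+P_1(v-1)+\tfrac12P_2(v-1)^2,\nonumber\\
P_0&=-2\dot\Theta-3H^2,\qquad P_1=-2\dot\Theta-3bH,\nonumber\\
P_2&=2F\Theta^2/c_s^2-\tfrac32b^2 .
\label{design}
\end{align}
Any smooth periodic term of order $(v-1)^3$ may be added to $P$. For
$\phi=t$ and $v=1$, Eq.~(\ref{T}) gives $\rho=3H^2$ and
$p=-2\dot H-3H^2$. So the Einstein equations hold, and the scalar
equation follows from them. Equations (\ref{c}) and (\ref{ric}) give
\be
{\cal D}=2F\Theta^2/c_s^2>0,\qquad c_{ij}=c_s^2\delta_{ij}.
\ee
The action of the curvature perturbation is then \cite{KYY}
\be
S_2=\int dt\,d^3x\,a^3F\left[\frac{\dot\zeta^2}{c_s^2}
-\frac{(\partial\zeta)^2}{a^2}\right].
\label{S2}
\ee
For example, $a\propto e^{\bar Ht}(1+\alpha\cos\Omega t)$ with
$0<\alpha<1$ bounces whenever $\bar H<\alpha\Omega/\sqrt{1-\alpha^2}$.
For $F=1$ it has the elementary function
\be
\Theta=\frac{1+\alpha\cos\Omega t}{2}
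\left[\frac1{\bar H}+\alpha\frac{\bar H\cos\Omega t+\Omega\sin\Omega t}
{\bar H^2+\Omega^2}\right]^{-1}.
\ee

For the converse, take any Lagrangian
$R/2+P(\phi,X)-G(\phi,X)\Box\phi$, $X=v^2/2$, and a flat solution on
which $H$ and $\Theta=H-\dot\phi XG_X$ are periodic. The absence of
ghost and gradient instabilities requires the left side of (\ref{ric})
to be positive \cite{KGB,KYY}. At a zero of $\Theta$ this forces
$\dot\Theta<0$, so the periodic function $\Theta$ has no zeros. Dividing
by $\Theta$ and averaging, we find that $\bar H$ is nonzero and has the
sign of $\Theta$. This excludes $\lambda=1$. If $\lambda<1$, the
homogeneous shear $\sigma\propto a^{-3}$ grows without bound. This
proves (A).

We now drop all symmetry. Let $\Sigma$ be a closed orientable
three-manifold. It admits a global frame $\hat e_m$, which we fix and
use to define the norms $C^k$ and $H^s$. Initial data on the slice
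$\phi=0$ are smooth fields $(h,K,\ell)$ obeying the constraints
\begin{align}
3\Pi^2&=\rho_0+\tfrac34\kappa^2
+\tfrac12(\sigma_{ij}\sigma_{ij}-{\cal R}),\label{ham}\\
D_j\sigma_{ij}&=2D_i\Pi,\qquad \Pi\equiv\theta/3-\kappa/2 .\label{mom}
\end{align}
On the cyclic solution $\Pi=\Theta$. We use $t=\phi$ and zero shift, so
that $n=v\partial_t$. Let $e_i=e_i^m\hat e_m$ be an orthonormal frame
of the slices, Fermi transported along $n$, and let
$\omega_{ijk}=h(D_{e_i}e_j,e_k)$. The electric and magnetic parts of the
Weyl tensor are \cite{EvE}
\be
E_{ij}={\cal R}_{\langle ij\rangle}+\tfrac13\theta\sigma_{ij}
-\sigma_{k\langle i}\sigma_{j\rangle k},\quad B=\curl\sigma ,
\label{EB}
\ee
where angle brackets denote the symmetric trace-free part. Put
${\cal E}=E-\kappa\sigma/2$ and
\be
U=(e_i^m,\ \omega_{ijk},\ \ell,\ w_i,\ K_{ij}-H\delta_{ij},\
{\cal E}_{ij},\ B_{ij}).
\ee
Note that $U$ contains the frame itself, which is small when the slice
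is large.

(B) {\it For each theory (\ref{design}) and each $\Sigma$ there are an
integer $s$ and constants $\epsilon_0,C>0$ with the following property.
If $\epsilon=\|U(0)\|_{H^s}\le\epsilon_0$, the solution is smooth on
$[0,\infty)\times\Sigma$, is future causally geodesically complete, and
obeys}
\be
|U|\le C\epsilon/a(t).
\label{decay}
\ee
{\it Moreover $h(t)/a^2$ converges smoothly to a metric $\gamma_\infty$,
with}
\be
e^{-C\epsilon}h(0)\le\gamma_\infty\le e^{C\epsilon}h(0).
\label{limit}
\ee

The proof has three steps: local existence, a bound on high derivatives
which allows exponential growth, and a bound on $U$ which gives decay.
Throughout, $U$ lies in a small neighborhood of zero, where
${\cal D}>0$ and $0<c_{ij}<\delta_{ij}$ as matrices.

The first step needs an argument because the braiding is not weak. Let
${\cal F}=\dot\ell-f$. Since $\dot v=n^\mu n^\nu\nabla_\mu\nabla_\nu\phi$
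and $K_{ij}=-\nabla_i\nabla_j\phi/v$, the derivative of ${\cal F}$ with
respect to $\nabla_\mu\nabla_\nu\phi$ is $(n^\mu n^\nu-c^{\mu\nu})/v$.
Let $Z_\mu$ be the vector whose vanishing defines the wave gauge, and
consider
\be
R_{\mu\nu}-\nabla_{(\mu}Z_{\nu)}=T_{\mu\nu}
-\tfrac12g_{\mu\nu}T^\alpha_{\ \alpha},\qquad \Box{\cal F}=0 .
\label{red}
\ee
The first equation expresses $g^{\alpha\beta}\partial_\alpha
\partial_\beta g_{\mu\nu}$ through $\partial^{\le1}g$ and
$\partial^{\le2}\phi$. In the second, third derivatives of $g$ occur
only as $g^{\alpha\beta}\partial_\alpha\partial_\beta\partial g$, and we
eliminate them with the first. It then expresses
\be
g^{\alpha\beta}(n^\mu n^\nu-c^{\mu\nu})\,
\partial_\alpha\partial_\beta\partial_\mu\partial_\nu\phi
\ee
through $\partial^{\le2}g$ and $\partial^{\le3}\phi$. The characteristic
frequencies of this operator, $\pm|k|$ and $\pm(c_{ij}k_ik_j)^{1/2}$,
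are real and distinct.

We use Leray's theorem \cite{Leray}. Suppose that equation $J$ of a
system is a strictly hyperbolic operator of order $m_J-n_J$ acting on
unknown $J$, and that its coefficients and remaining terms contain at
most $m_I-n_J-1$ derivatives of each unknown $I$. Then smooth data on a
surface spacelike for all these operators have a unique smooth local
solution, with domain of dependence set by the outermost cone. The
hypotheses hold with $(m_g,n_g)=(3,1)$ and $(m_\phi,n_\phi)=(4,0)$, and
the outermost cone is the light cone.

Choose the data for $g$ with $Z=0$, and choose $\partial_t^2\phi$ and
$\partial_t^3\phi$ so that ${\cal F}=\partial_t{\cal F}=0$ initially.
Then ${\cal F}=0$ everywhere. Equations (\ref{calS}) and (\ref{red}) now
give ${\cal S}=-\kappa n^\mu n^\nu\nabla_\mu Z_\nu$, so the Bianchi
identity is a homogeneous linear wave equation for $Z$. The constraints
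imply $\nabla Z=0$ initially, and hence $Z=0$. We have a local solution
of the theory. It is unique up to diffeomorphisms, since any solution
can be put locally in the wave gauge.

For the second step we derive equations for $U$. By the Codazzi
equation, $C_{ijk}=D_jK_{ki}-D_kK_{ji}$ is a linear combination of $B$
and $q$, so it is a function of $(t,U)$. By (\ref{f}), so are
$\dot\kappa$ and $p$. The commutator $[n,e_i]=w_in-K_{ij}e_j$ and the
Ricci identities give
\begin{align}
\dot e_i^m&=-K_{ij}e_j^m,\qquad \dot\ell=f,\label{e}\\
\dot\omega_{ijk}&=-K_{il}\omega_{ljk}+C_{ijk}+w_jK_{ik}-w_kK_{ij},
\label{om}\\
\dot w_i&=c_{jk}(D_jK_{ik}+C_{kij})\nonumber\\
&\quad+(f_\ell-f)w_i-K_{ij}w_j,\label{w}\\
\dot K_{ik}&=D_kw_i+w_iw_k-K_{ij}K_{jk}\nonumber\\
&\quad-E_{ik}-\tfrac16(\rho+3p)\delta_{ik}.\label{K}
\end{align}
Write $\simeq$ for equality up to smooth functions of $(t,U)$. The
Bianchi identities, Eqs.~(40) and (41) of Ref.~\cite{EvE}, read
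\be
\dot E_{ij}\simeq(\curl B)_{ij}+\tfrac12\kappa D_{\langle i}w_{j\rangle},
\qquad \dot B\simeq-\curl E .
\ee
The term with $\kappa$ comes from the energy flux, and it couples the
two sectors at the highest order. It is removed by our choice of
${\cal E}$. Indeed $\dot\sigma_{ij}\simeq D_{\langle i}w_{j\rangle}$ by
(\ref{K}), and $\curl(\kappa\sigma)\simeq0$ by (\ref{EB}). Therefore
\be
\dot{\cal E}\simeq\curl B,\qquad \dot B\simeq-\curl{\cal E}.
\label{max}
\ee

Equations (\ref{e})--(\ref{K}) and (\ref{max}) have the form
\be
\partial_tU+M^m(t,U)\,\hat e_mU=Y(t,U),
\label{sys}
\ee
with smooth coefficients periodic in $t$. We treat the nine components
of $K_{ik}$ as independent, and evaluate $c_{jk}$ on the symmetric part.
The system is symmetric hyperbolic. Its symmetrizer $W(t,U)$ is the
quadratic form $c_{kl}\,\delta K_{ik}\delta K_{il}$ on the $K$
components and the identity on the others. We have $Y(t,0)=0$, because
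the cycle is a solution. We also have $M^m(t,0)=0$, because every
spatial derivative carries a factor $e_i^m$.

Apply up to $s$ of the fields $\hat e_m$ to (\ref{sys}), contract with
$W$, and integrate over $\Sigma$. The part of $Y$ linear in $U$ is a
matrix independent of position, so it commutes with the derivatives.
This matrix and $\partial_tW(t,0)$ give a growth rate $C_0$ which does
not depend on $s$. By the Moser product and commutator inequalities
\cite{Taylor}, all other terms are bounded by
$C_s\|U\|_{C^1}\|U\|_{H^s}^2$. Hence, for every $s$,
\be
\|U(t)\|_{H^s}\le C_s\|U(0)\|_{H^s}\,
e^{C_0t+C_s\int_0^t\|U\|_{C^1}dt'}.
\label{top}
\ee
It follows that the solution continues as long as $\|U\|_{C^1}$ stays
small. On a finite interval (\ref{top}) and (\ref{sys}) bound all
derivatives, and (\ref{e}) keeps the frame invertible. The solution
therefore has smooth limiting data, to which the first step applies.

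For the third step put $Q=|U|(|U|+|\hat eU|)$. A derivative $D$ of any
component of $U$ is $O(Q)$. So are ${\cal R}_{ij}$, $w_i$, $B_{ij}$ and
$C_{ijk}$. Let $\delta\Pi=\Pi-\Theta$. Since
$\partial_\ell(\rho_0+3\kappa^2/4)={\cal D}$, Eqs.~(\ref{ham}) and
(\ref{EB}) give
\begin{align}
{\cal D}\ell&=6\Theta\,\delta\Pi+O(Q),\qquad
{\cal E}=\Theta\sigma+O(Q),\nonumber\\
\theta-3H&=3\delta\Pi+\tfrac32b\ell+O(Q).
\label{slave}
\end{align}
Thus $|U|\le C(|e|+|\omega|+|\sigma|+|\delta\Pi|+Q)$. The trace of
(\ref{K}), with $\rho=\theta^2/3+O(Q)$, gives
\be
\partial_t\Pi=-\frac{\theta^2/3+P}{2v}+O(Q).
\ee
To first order the numerator is
$-2\dot\Theta+6H\delta\Pi+(3bH+P_1)\ell$. By (\ref{design}) the last
coefficient is $-2\dot\Theta$, so the terms in $\ell$ cancel against
those from $1/v$. Together with (\ref{e}), (\ref{om}) and the trace-free
part of (\ref{K}), this yields
\begin{align}
\partial_t(e,\omega)&=-H\,(e,\omega)+O(Q),\nonumber\\
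\partial_t(\sigma,\delta\Pi)&=-3H\,(\sigma,\delta\Pi)+O(Q).
\label{ode}
\end{align}

Fix $s\ge3$ so large that $\vartheta=1/(s-3/2)$ satisfies
$\vartheta(C_0+\bar H)\le\bar H/4$. Suppose that on some interval
$[0,t_*]$
\be
\|U\|_{C^1}\le\epsilon^{3/4}e^{-3\bar Ht/4},
\label{boot}
\ee
which is true initially for small $\epsilon$. Then
$Q\le C\epsilon^{3/2}e^{-3\bar Ht/2}$. Integrating (\ref{ode}) with the
factors $a$ and $a^3$ gives $\|U\|_{C^0}\le C\epsilon e^{-\bar Ht}$,
while (\ref{top}) gives $\|U\|_{H^s}\le C\epsilon e^{C_0t}$. The
Gagliardo--Nirenberg inequality \cite{Taylor} now implies
\be
\|U\|_{C^1}\le C\|U\|_{C^0}^{1-\vartheta}\|U\|_{H^s}^{\vartheta}
\le C\epsilon\,e^{-3\bar Ht/4}.
\ee
For small $\epsilon$ this is strictly stronger than (\ref{boot}). By
continuity the solution is global, and (\ref{decay}) holds.

The same interpolation with larger $s$ shows that every $C^k$ norm of
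$U$ decays exponentially. By (\ref{e}),
\be
\partial_t(ae_i)=-(K_{ij}/v-H\delta_{ij})\,ae_j .
\ee
The matrix is integrable in every $C^k$, and its integral in $C^0$ is
$O(\epsilon)$. This gives the convergence and (\ref{limit}). Finally,
the spatial momentum $\varpi$ of a causal geodesic of mass $m$ obeys
$|d\varpi/dt+H\varpi|\le C|U|(\varpi+m)$. It is bounded by Gronwall's
inequality. The derivative of $t$ with respect to the affine parameter,
$v\sqrt{\varpi^2+m^2}$, is then bounded too, so the geodesic is future
complete. This proves (B).

The result applies to the cyclic solution on a flat torus of any size.
There $U=(\hat e/a,0,\dots,0)$ becomes small after finitely many cycles,
and these are covered by the usual energy estimate for the difference of
two solutions of (\ref{sys}).

It also applies to geometries far from any homogeneous one. Let $\gamma$
be an {\it arbitrary} smooth metric on $\Sigma$, and take
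\be
h(0)=L^2\gamma,\qquad \sigma=0,\qquad \Pi=\Theta(0).
\ee
Then (\ref{mom}) holds. Since ${\cal D}>0$, the implicit function
theorem solves (\ref{ham}) pointwise for large $L$, with
$\ell=O(L^{-2})$ in every $C^k$. Thus $\epsilon=O(L^{-1})$, and (B)
applies. In particular $\gamma=e^{2\zeta}\delta$ is allowed, with $\zeta$
of order one or as large as we wish. By (\ref{limit}) this inhomogeneity
persists forever. Nevertheless, by (\ref{decay}), every comoving
observer passes through infinitely many bounces and sees a universe
which approaches the flat cycle.

These universes can be counted. Call two comoving observers independent
after $t$ if no event later than $t$ can send a signal to both. The
integral $\int_t^\infty dt'/a$ is comparable to $1/a(t)$, and $h$ is
comparable to $a^2\gamma_\infty$. So observers are independent if their
$\gamma_\infty$ distance exceeds $C/a(t)$, and are not if it is below
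$1/(Ca(t))$. Comparing volumes of small balls, the largest number
${\cal N}_j$ of mutually independent observers after $j$ cycles
satisfies
\be
C^{-1}\lambda^{3j}\le{\cal N}_j\le C\lambda^{3j},
\label{count}
\ee
with a constant depending on the solution. This is a cyclic multiverse
in the sense of Ref.~\cite{Piao10}, obtained as an exact solution. Its
origin is different, however. Equation (\ref{limit}) shows that the long
wavelength perturbation is not multiplied in each cycle. The universes
separate because of their event horizons.

We turn to the inherited modes. They can be removed altogether, since
$F$ is still free.

(C) {\it For every cycle with $\lambda>1$, every periodic $c_s$ and
every $A_s>0$, the function $F$ can be chosen so that the vacuum
spectrum of $\zeta$ is}
\be
{\cal P}_\zeta(k,t)=A_s\,(1+k^2\tau^2),\quad
\tau=-\int_t^\infty\frac{c_s\,dt'}{a},
\label{spec}
\ee
{\it exactly, for all $k$ and all $t$.}

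The sound time $\tau$ runs over $(-\infty,0)$, and
$\tau(t+T)=\tau(t)/\lambda$. Hence $a\tau$ is periodic, and we may take
\be
F=\frac{c_s}{8\pi^2A_s\,a^2\tau^2}.
\label{F}
\ee
By (\ref{S2}), $u_k=z\zeta_k$ with $z^2=2a^2F/c_s$ obeys
$u_k''+(k^2-z''/z)u_k=0$, where a prime now denotes $d/d\tau$. With
(\ref{F}) we have $z=1/(2\pi\sqrt{A_s}\,|\tau|)$, so $z''/z=2/\tau^2$
through every bounce and turnaround. The mode of positive frequency as
$\tau\to-\infty$ is
\be
u_k=\frac{e^{-ik\tau}}{\sqrt{2k}}\left(1-\frac i{k\tau}\right),
\ee
and ${\cal P}_\zeta=k^3|u_k/z|^2/2\pi^2$ gives (\ref{spec}).

A mode may cross the Hubble radius many times, but it crosses the sound
horizon $|\tau|$ only once, and then stays frozen. The modes which
freeze in cycle $j$ have $k\sim\lambda^j$. Thus any initial state whose
Bogoliubov excitation vanishes as $k\to\infty$ leads to the same
spectrum in late cycles. One may also prescribe $F$ and solve (\ref{F})
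for the sound speed,
\be
c_s=\frac{a^2F}{8\pi^2A_sI^2},\qquad I=\int_{-\infty}^taF\,dt',
\label{cs}
\ee
for which $|\tau|=1/(8\pi^2A_sI)$. For a cycle of given shape this
scales as $T^{-2}$, so it is subluminal when $T$ is large enough.

A red tilt can be included when $\lambda$ is large. Multiply (\ref{F})
by $y^2$, where $y(\tau/\lambda)=y(\tau)$, and let
$y\propto|\tau|^{(n_s-1)/2}$ on an interval $\tau_a\le\tau\le\tau_b$.
Let the first two derivatives of $\ln y$ with respect to $\ln|\tau|$ be
bounded by $1/4$ and $1$. Then $|z''/z|\le C/\tau^2$, so Volterra
iteration shows that $u_k$ reaches $\tau_a$ as a plane wave up to
$O(1/k|\tau_a|)$. On the interval it is a Hankel function of index
$2-n_s/2$. After $\tau_b$ the function $z^2|\tau|^{3/2}$ is
nondecreasing, and integration of $(z^2\zeta')'=-k^2z^2\zeta$ changes
$\zeta$ by a fraction $O(k^2\tau_b^2)$. For $n_s\le1$ and
$1/|\tau_a|\ll k\ll1/|\tau_b|$ the frozen spectrum is therefore
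\be
{\cal P}_\zeta\propto k^{n_s-1}
\left[1+O\!\left(1/k|\tau_a|\right)+O(k^2\tau_b^2)\right].
\ee

An observable universe should also contain an era governed by general
relativity. Where $b=0$, the theory (\ref{S}) is Einstein gravity with
an irrotational perfect fluid. The condition for such an era is sharp.

(D) {\it Let $H>0$ and $\dot H<0$ on $[t_1,t_2]$, with $t_2-t_1<T$. The
cycle has a realization free of ghost and gradient instabilities, with
no braiding on this interval, if and only if}
\be
\frac{a(t_1+T)}{H(t_1)}-\frac{a(t_2)}{H(t_2)}>\int_{t_2}^{t_1+T}a\,dt .
\label{GR}
\ee

On the interval $\Theta=H>0$. As shown above, $\Theta$ is then positive
everywhere, and $\xi=a/\Theta$ obeys $\dot\xi>a$. Integration from $t_2$
to $t_1+T$ gives (\ref{GR}). Conversely, put $F=-\dot H/H^2$ on the
interval. Extend it to a smooth positive periodic function such that
$\int_{t_2}^{t_1+T}aF\,dt$ equals the difference of the two sides of
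(\ref{GR}). The solution of $\dot\xi=a(1+F)$ with
$\xi(t_1)=a(t_1)/H(t_1)$ equals $a/H$ on the interval, and obeys
$\xi(t+T)=\lambda\xi(t)$. It is increasing and positive, so $\lambda>1$
and it coincides with (\ref{xi}). Then (\ref{design}) has $b=0$ on the
interval, which proves (D).

Result (B) holds for these theories. The sound speed may be taken from
(\ref{cs}), which retains (C), or may be chosen to describe a given
fluid. For instance, an exact radiation era has $P=H(\phi)^2v^4$.

Dark energy does not help to satisfy (\ref{GR}). Suppose that a stage
with $H=H_\Lambda$ follows $t_2$, lasts at least one efold, and ends at
$t_3$. Its last efold alone gives the necessary condition
\be
\frac{a(t_1+T)}{a(t_3)}>(1-e^{-1})\frac{H(t_1)}{H_\Lambda},
\ee
whatever its duration. This fails for an early Einstein era when the
expansion merely retraces a matterlike contraction. On the other hand,
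(\ref{GR}) holds if enough inflation follows the bounce and $H$ then
decreases until $t_1+T$. This is because $d(a/H)/dt-a=-a\dot H/H^2$,
whose integral after inflation grows exponentially with the number of
efolds.

Bounces with kinetic braiding were found in Ref.~\cite{Gbounce}, and
were reconstructed from a prescribed background in Ref.~\cite{IS16}. The
monotonicity of $\xi$ is the basis of the no-go theorems of
Ref.~\cite{nogo}. They do not apply here because $\int_{-\infty}^ta\,dt'$
converges. Cyclic solutions of more general Horndeski theories were
studied at the linear level in Refs.~\cite{IS16b,BCS}, and
Ref.~\cite{BCS} proposed cycling as a way around the no-go theorems.
That net expansion dilutes the relics of earlier cycles is a central
idea of Refs.~\cite{ST,Erick,IS19}. A recent braneworld model requires
some $42$ to $64$ efolds of dark energy to dilute black hole entropy
\cite{Sengupta}. Nonlinear perturbations were followed numerically
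through one bounce in Ref.~\cite{Xue}. Result (B) controls them through
all future bounces, for any $\lambda>1$.

Our proof adapts the frame formulation of Friedrich for perfect fluids
\cite{Friedrich}. The localization by event horizons is familiar from
the stability of accelerated expansion \cite{Ringstrom}. The combination
of growing high norms with interpolation has been used for big bang
singularities \cite{FRS}. Well-posedness of cubic Horndeski theories in
the weak field regime is due to Kov\'acs \cite{Kovacs}. The use of a
varying sound speed to imitate de Sitter space goes back to
Ref.~\cite{sound}, and spectra periodic in $\ln k$ were found for growing
cycles in Ref.~\cite{BMS}.

The results have definite limits. The Lagrangian is engineered, and its
braiding cannot vanish during contraction. There is no separate matter
sector, so reheating and the entropy of black holes are not described.
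The threshold $\epsilon_0$ is not computed, and may be very small for a
deep contraction or for $\lambda$ close to one. Subluminality is proved
only near the cycle. Result (B) is classical and (C) is linear. We have
not computed the tensor spectrum, the non-Gaussianity or the strong
coupling scale, and the last two may be restrictive where $F$ or $c_s$
is small. Finally, like other growing cycles, the background is past
geodesically incomplete \cite{BGV}.

In conclusion, a cyclic multiverse needs neither a ghost nor a long
period of dark energy. With kinetic gravity braiding, net expansion is
necessary and sufficient for a cycle to have a stable realization. The
cycling then survives small nonlinear perturbations, as well as
arbitrary inhomogeneity on sufficiently large scales. The number of
independent universes grows as $\lambda^{3j}$, and the theory can be
chosen so that all of them have the same scale invariant spectrum.

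\begin{thebibliography}{99}

\bibitem{Tolman} R.C. Tolman, {\it Relativity, Thermodynamics and
Cosmology} (Clarendon Press, 1934).

\bibitem{ST} P.J. Steinhardt, N. Turok, Science {\bf 296}, 1436 (2002);
Phys. Rev. {\bf D65}, 126003 (2002).

\bibitem{IS19} A. Ijjas, P.J. Steinhardt, arXiv:1904.08022.

\bibitem{Piao09} Y.S. Piao, Phys. Lett. {\bf B677}, 1 (2009).

\bibitem{B09} R. Brandenberger, Phys. Rev. {\bf D80}, 023535 (2009).

\bibitem{ZLP} J. Zhang, Z.G. Liu, Y.S. Piao, Phys. Rev. {\bf D82},
123505 (2010); Z.G. Liu, Y.S. Piao, arXiv:1201.1371.

\bibitem{Erick} J.K. Erickson, S. Gratton, P.J. Steinhardt, N. Turok,
Phys. Rev. {\bf D75}, 123507 (2007).

\bibitem{Piao10} Y.S. Piao, {\it Design of a Cyclic Multiverse},
arXiv:1001.0631.

\bibitem{KGB} C. Deffayet, O. Pujolas, I. Sawicki, A. Vikman, JCAP
{\bf 1010}, 026 (2010); O. Pujolas, I. Sawicki, A. Vikman, JHEP
{\bf 1111}, 156 (2011).

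\bibitem{KYY} T. Kobayashi, M. Yamaguchi, J. Yokoyama, Phys. Rev. Lett.
{\bf 105}, 231302 (2010); Prog. Theor. Phys. {\bf 126}, 511 (2011).

\bibitem{EvE} G.F.R. Ellis, H. van Elst, arXiv:gr-qc/9812046, Sec.~2.

\bibitem{Leray} J. Leray, {\it Hyperbolic Differential Equations}
(Institute for Advanced Study, 1953); Y. Choquet-Bruhat, {\it General
Relativity and the Einstein Equations} (Oxford U. Press, 2009),
Appendix IV.

\bibitem{Taylor} M.E. Taylor, {\it Partial Differential Equations III}
(Springer, 2011), Chaps. 13 and 16; L. Nirenberg, Ann. Scuola Norm. Sup.
Pisa {\bf 13}, 115 (1959).

\bibitem{Gbounce} T. Qiu, J. Evslin, Y.F. Cai, M. Li, X. Zhang, JCAP
{\bf 1110}, 036 (2011); D.A. Easson, I. Sawicki, A. Vikman, JCAP
{\bf 1111}, 021 (2011).

\bibitem{IS16} A. Ijjas, P.J. Steinhardt, Phys. Rev. Lett. {\bf 117},
121304 (2016).

\bibitem{nogo} M. Libanov, S. Mironov, V. Rubakov, JCAP {\bf 1608}, 037
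(2016); T. Kobayashi, Phys. Rev. {\bf D94}, 043511 (2016).

\bibitem{IS16b} A. Ijjas, {\it Cyclic completion of the anamorphic
universe}, arXiv:1610.02752.

\bibitem{BCS} S. Banerjee, Y.F. Cai, E.N. Saridakis, arXiv:1808.01170.

\bibitem{Sengupta} R. Sengupta, arXiv:2609.06485.

\bibitem{Xue} B. Xue, D. Garfinkle, F. Pretorius, P.J. Steinhardt,
arXiv:1308.3044.

\bibitem{Friedrich} H. Friedrich, Phys. Rev. {\bf D57}, 2317 (1998).

\bibitem{Ringstrom} H. Friedrich, Commun. Math. Phys. {\bf 107}, 587
(1986); H. Ringstr\"om, Invent. Math. {\bf 173}, 123 (2008).

\bibitem{FRS} G. Fournodavlos, I. Rodnianski, J. Speck, J. Amer. Math.
Soc. {\bf 36}, 827 (2023).

\bibitem{Kovacs} \'A.D. Kov\'acs, arXiv:1904.00963; \'A.D. Kov\'acs,
H.S. Reall, arXiv:2003.08398.

\bibitem{sound} C. Armendariz-Picon, E.A. Lim, arXiv:astro-ph/0307101;
J. Khoury, F. Piazza, arXiv:0811.3633; G. Geshnizjani, W.H. Kinney,
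A. Moradinezhad Dizgah, arXiv:1107.1241.

\bibitem{BMS} T. Biswas, A. Mazumdar, A. Shafieloo, arXiv:1003.3206.

\bibitem{BGV} A. Borde, A.H. Guth, A. Vilenkin, Phys. Rev. Lett.
{\bf 90}, 151301 (2003); W.H. Kinney, N.K. Stein, JCAP {\bf 2206}, 011
(2022); W.H. Kinney, arXiv:2604.20809.

\end{thebibliography}
\end{document}
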